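\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ini}{\mathrm{in}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Existence for a Cross-Diffusion System with Independent Drifts:\\
A Short Proof by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of a theorem of M\'esz\'aros and Parker.
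It asserts the global existence of weak solutions for two species on an interval, driven by different potentials and by a common pressure of logarithmic or fast-diffusion type.
In mass coordinates, the cumulative mass of one species solves a Hamilton--Jacobi equation, whose non-linearity passes to the limit in a particle scheme by the maximum principle.
No $BV$ estimate for the ratio, compensated compactness or parabolic regularity theory is needed.
The proof applies to all $C^1$ potentials and all integrable initial densities of finite energy.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the main theorem of M\'esz\'aros and Parker \cite{MP26} by elementary means.
That theorem concerns two species on $\Omega\coloneqq(0,L)$, and its data are:
\begin{itemize}[label=$\circ$]
\item A final time $T>0$.
\item Two potentials $V_1,V_2\colon\overline\Omega\to\R$.
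\item A convex function $f\in C^2(0,+\infty)$, modelled on $s\log s$ or on $s^\alpha/(\alpha-1)$ with $\alpha\in(0,1)$.
\end{itemize}
With $\sigma\coloneqq\rho_1+\rho_2$, the densities $\rho_i$, $i\in\{1,2\}$, evolve by
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho_i=\partial_x\big(\rho_i\,\partial_x(f'(\sigma)+V_i)\big)&\text{in }(0,T)\times\Omega,\\
\rho_i\,\partial_x(f'(\sigma)+V_i)=0&\text{on }(0,T)\times\partial\Omega,\\
\rho_i(0)=\rho_{i,0}&\text{in }\Omega.
\end{cases}
\end{equation}
We use the notion of solution from \cite[Definition 1.1]{MP26}.

\begin{definition}\label{def:weak}
Set $g(s)\coloneqq\int_1^s zf''(z)\diff z$.
A \emph{weak solution} of System \eqref{eq:system} is a pair $\rho_1,\rho_2\in L^\infty([0,T];\sP(\Omega))$ such that $\partial_xg(\sigma)\in L^1([0,T]\times\Omega)$ and
\begin{equation}\label{eq:weak}
\int_\Omega\rho_{i,0}\,\varphi(0)\diff x+\int_0^T\!\!\int_\Omega\rho_i\,\partial_t\varphi\diff x\diff t
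=\int_0^T\!\!\int_\Omega\rho_i\,\partial_x(f'(\sigma)+V_i)\,\partial_x\varphi\diff x\diff t
\end{equation}
for $i\in\{1,2\}$ and all $\varphi\in C^1_c([0,T)\times\overline\Omega)$.
\end{definition}

Our result may be summarised as follows; the hypotheses are spelled out in Theorem \ref{thm:main}.

\begin{thm}
For a logarithmic or fast-diffusive pressure, $C^1$ potentials and initial densities of finite energy, System \eqref{eq:system} has a weak solution.
\end{thm}

\subsection{Motivation and Background Literature}

The natural estimates for System \eqref{eq:system} control the gradient of $\sigma$, but not that of $\rho_i$.
They therefore give only weak convergence for each factor of the flux $\rho_i\,\partial_xf'(\sigma)$.
For different drifts and overlapping species, three ways around this difficulty are known, all based on vanishing viscosity.
\begin{itemize}
\item \emph{Propagation of $BV$ bounds.}
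M\'esz\'aros and Parker \cite{MP25}, and then Elbar and Santambrogio \cite{ES}, treated totally mixed data.
Total mixing was removed in \cite{MP26}, by estimating the variation of a non-local modification of $\rho_1/\sigma$ along $C^3$ solutions of the viscous system.
\item \emph{Compensated compactness.}
Skrzeczkowski \cite{Skr} treated all power laws, for bounded data on the line, using entropy pairs, the div--curl lemma and Young measures.
Makida and Murakawa \cite{MM} treated bounded data on a torus of any dimension, using a one-parameter family of balance laws.
Both works obtain the strong convergence of the gradient of $g(\sigma)$.
\item \emph{One-sided estimates.}
Parker \cite{Par} showed that the ratio solves a scalar conservation law in mass coordinates.
For power laws, he proved an Ole\u{\i}nik-type inequality for this law and deduced existence from it.
\end{itemize}
Mass coordinates had been used earlier by Santambrogio and Schulz \cite{SS} to construct segregated solutions.

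\subsection{Contribution}

We show that neither the ratio nor the pressure gradient has to be proved compact.
It is enough to know that the \emph{primitive} of the ratio converges uniformly, and this follows from the Arzel\`a--Ascoli theorem.
As no derivative of the ratio is estimated, ordinary differential equations can replace the viscous system, and the data need no regularisation.

The closest earlier works are \cite{SS,Par}.
The change of variables is theirs, and Equation \eqref{eq:U} below is the integrated form of the conservation law in \cite{Par}.
The particle discretisation of the diffusion is classical; see Russo \cite{Rus} and Gosse and Toscani \cite{GT}.
The limit in \eqref{eq:U} is identified by the argument of Crandall and Lions \cite{CL} and of Barles and Souganidis \cite{BS} for monotone schemes, here with a Hamiltonian that is only measurable in time, a setting introduced by Ishii \cite{Ish}.
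What is new is the use of this argument to close the existence proof for System \eqref{eq:system}.
We prove the version we need, and invoke no result from any of the papers above.

\subsection{Method}

Let $W\coloneqq V_1-V_2$ and consider, formally, a smooth positive solution.
For $y\in J\coloneqq[0,2]$, define $X$, $U$ and $S$ by
\[
\int_0^{X(t,y)}\sigma(t,x)\diff x=y,\qquad
U(t,y)\coloneqq\int_0^{X(t,y)}\rho_1(t,x)\diff x,\qquad
S\coloneqq\frac1{\partial_yX}.
\]
Then $S$ and $\partial_yU$ are the values of $\sigma$ and $\rho_1/\sigma$ at the point $X$.
This point moves with the mean velocity of the mixture, and $U$ changes only because the two species slip past each other.
Hence
\begin{align}
\partial_tX&=-\partial_yg(S)-V_2'(X)-W'(X)\,\partial_yU,\label{eq:X}\\
\partial_tU&=a\,\partial_yU\,(1-\partial_yU),\qquad a\coloneqq S\,W'(X).\label{eq:U}
\end{align}
The product of the ratio with the pressure gradient has disappeared.
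Equation \eqref{eq:X} is linear in $\partial_yU$, so weak convergence of the ratio suffices there.
Equation \eqref{eq:U} is of Hamilton--Jacobi type, so it can be tested by touching the graph of $U$ with parabolas.
For this we only need $U$ to converge uniformly and $a$ to converge in $L^1_tL^\infty_y$.
We solve \eqref{eq:X}--\eqref{eq:U} first, and return to the variable $x$ after the limit has been taken.

\subsection{Main Theorem}

\begin{hypothesis}\label{hyp}
Write $\sigma_0\coloneqq\rho_{1,0}+\rho_{2,0}$ and $f(0)\coloneqq f(0+)\in(-\infty,+\infty]$. Assume that:
\begin{enumerate}[label=$(\mathbf{A\arabic*})$]
\item\label{A1} $f\in C^2(0,+\infty)$, and there are $\alpha\in(0,1]$ and $c_0>0$ with $f''(s)\geqslant c_0s^{\alpha-2}$ for all $s>0$;
\item\label{A2} $V_1,V_2\in C^1(\overline\Omega)$;
\item\label{A3} $\rho_{1,0},\rho_{2,0}\in\sP^{ac}(\Omega)$ and $\int_\Omega f(\sigma_0)\diff x<+\infty$.
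\end{enumerate}
\end{hypothesis}

\begin{thm}\label{thm:main}
Under Hypothesis \ref{hyp}, System \eqref{eq:system} has a weak solution in the sense of Definition \ref{def:weak}.
For almost every $t$, the function $\sigma(t)$ belongs to $H^1(\Omega)$ and is strictly positive on $\overline\Omega$.
Moreover, $\sqrt\sigma\,\partial_xf'(\sigma)\in L^2([0,T]\times\Omega)$.
\end{thm}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.6]{MP26}.
Indeed, \ref{A1} holds for $\lambda s\log s$ with $\alpha=1$, and for $\lambda s^\alpha/(\alpha-1)$.
For the general pressure laws of \cite{MP26} it is their condition (I2).
Assumption \ref{A2} follows from their (J4), because $W^{2,1}(\Omega)\subset C^1(\overline\Omega)$, and \ref{A3} consists of their (J1) and (J6).
Their other assumptions are not needed.
These include the $BV$ bound on the initial ratio, the boundary conditions on the drifts and the lower bound on $\sigma_0$.
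\end{remark}

\begin{remark}
Like \cite[Theorem 1.6]{MP26}, this is an existence statement.
We do not recover the $BV$ estimates obtained in \cite{MP26,Par}, nor do we treat the slow diffusions of \cite{Skr,MM,Par}.
\end{remark}

\subsection*{Structure}
\begin{itemize}
\item Section \ref{sec:approx} introduces the particle scheme.
\item Section \ref{sec:aggregate} proves three bounds for the aggregate density.
\item Section \ref{sec:limit} passes to the limit and obtains \eqref{eq:X}--\eqref{eq:U}.
\item Section \ref{sec:return} changes variables and proves Theorem \ref{thm:main}.
\end{itemize}

\subsection*{Notation and Preliminaries}

We write $\sP(\Omega)$ for the probability measures on $\Omega$, $\sP^{ac}(\Omega)$ for the absolutely continuous ones, and $\#$ for the push-forward.
The supremum norm on $J$ is $\|\cdot\|_\infty$, and
\[
Q\coloneqq(0,T)\times(0,2),\qquad \bar s\coloneqq\frac2L,\qquad q\coloneqq1+\frac\alpha2,\qquad B\coloneqq\max_{i}\max_{\overline\Omega}|V_i'|.
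\]
Positive constants $c,C$ depend only on the data, and never on the number of particles.

Besides the theorems of Peano, Helly and Arzel\`a--Ascoli, we use three classical facts.
\begin{itemize}
\item \emph{Vitali.} A sequence which is bounded in $L^p(0,T)$ for some $p>1$, and tends to zero almost everywhere, tends to zero in $L^1(0,T)$.
\item \emph{Lebesgue} \cite[Theorem II.2.9]{DU}. If $a\in L^1(0,T;C(J))$, then almost every $t_*$ is a Lebesgue point, that is, $\int_{t_*-\delta}^{t_*+\delta}\|a(t)-a(t_*)\|_\infty\diff t=o(\delta)$.
\item \emph{Rademacher--Stepanov} \cite[Theorem 3.1.9]{Fed}. A function $U\colon Q\to\R$ is differentiable at almost every point $z$ at which $\limsup_{z'\to z}|U(z')-U(z)|/|z'-z|$ is finite.
\end{itemize}

\section{The Particle Approximation}\label{sec:approx}

We first put the initial data in mass coordinates.
Let $F_i(x)\coloneqq\int_0^x\rho_{i,0}$ and $F\coloneqq F_1+F_2$.
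For $y\in J$, set
\[
X^\ini(y)\coloneqq\min\{x\in[0,L]:F(x)=y\},\qquad U^\ini\coloneqq F_1\circ X^\ini.
\]
The map $X^\ini$ is strictly increasing.
Both $U^\ini$ and $y-U^\ini=F_2\circ X^\ini$ are non-decreasing, so $U^\ini$ is Lipschitz with $0\leqslant\partial_yU^\ini\leqslant1$.
Also, $U^\ini(0)=0$ and $U^\ini(2)=1$.
Since $\{X^\ini\leqslant x\}=[0,F(x)]$ and $F_i(X^\ini(F(x)))=F_i(x)$, we have
\begin{equation}\label{eq:initial}
X^\ini_\#\big(\partial_yU^\ini\diff y\big)=\rho_{1,0},\qquad
X^\ini_\#\big((1-\partial_yU^\ini)\diff y\big)=\rho_{2,0}.
\end{equation}

To discretise \eqref{eq:U}, we use the upwind flux familiar from exclusion processes.
With $\hat k\coloneqq\min\{\max\{k,0\},1\}$ and $a^\pm\coloneqq\max\{\pm a,0\}$, it is
\[
G(a;k,l)\coloneqq a^+(1-\hat k)\,\hat l-a^-\,\hat k\,(1-\hat l),\qquad a,k,l\in\R.
\]
The following properties can be read off the formula.
\begin{enumerate}[label=(G\arabic*)]
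\item\label{G1} $G$ is non-increasing in $k$ and non-decreasing in $l$.
\item\label{G2} $G(a;k,k)=ak(1-k)$ for $k\in[0,1]$.
\item\label{G3} $|G|\leqslant|a|$, and $G$ is $1$-Lipschitz in $a$ and $|a|$-Lipschitz in each of $k$ and $l$.
\end{enumerate}

Fix an integer $N\geqslant2$, and let $h\coloneqq2/N$ and $y_j\coloneqq jh$.
The unknowns are $X_j(t)$ and $U_j(t)$ for $1\leqslant j\leqslant N-1$.
The end values are frozen at $X_0=U_0=0$, $X_N=L$ and $U_N=1$.
For $0\leqslant j\leqslant N-1$, the length, density and ratio of the $j$-th cell are
\[
\ell_j\coloneqq X_{j+1}-X_j,\qquad S_j\coloneqq\frac h{\ell_j},\qquad r_j\coloneqq\frac{U_{j+1}-U_j}h.
\]
For $1\leqslant j\leqslant N-1$, we set
\[
p_j\coloneqq\frac{g(S_j)-g(S_{j-1})}h,\qquad
b_j\coloneqq V_2'(X_j)+\hat r_jW'(X_j),\qquad
a_j\coloneqq S_jW'(X_j),
\]
and note that $|b_j|\leqslant B$.
The scheme is
\begin{equation}\label{eq:scheme}
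\begin{cases}
\dot X_j=-p_j-b_j,&X_j(0)=X^\ini(y_j),\\
\dot U_j=G(a_j;r_{j-1},r_j),&U_j(0)=U^\ini(y_j).
\end{cases}
\end{equation}
Its right-hand side is continuous on the open set where every $\ell_j$ is positive, and this set contains the initial state.
By Peano's theorem there is a $C^1$ solution on a maximal interval $[0,\mathcal T)$.
We fix one for each $N$.

\begin{lemma}\label{lem:ratio}
On $[0,\mathcal T)$, we have $0\leqslant r_j\leqslant1$ for every $j$.
\end{lemma}
\begin{proof}
The bounds hold initially, and $h\dot r_j=\dot U_{j+1}-\dot U_j$.
Whenever $r_j\leqslant0$, the formula for $G$ gives $\dot U_{j+1}\geqslant0\geqslant\dot U_j$.
Whenever $r_j\geqslant1$, it gives $\dot U_{j+1}\leqslant0\leqslant\dot U_j$.
This includes the two end cells, as $\dot U_0=\dot U_N=0$.
So $r_j$ cannot leave $[0,1]$.
\end{proof}

\section{Aggregate Estimates}\label{sec:aggregate}

All the estimates come from one summation by parts, in which the drifts enter only through the bound $|b_j|\leqslant B$.

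\begin{lemma}\label{lem:dissipation}
Let $e\in C^2(0,+\infty)$ with $e''>0$, and set
\[
\pi(s)\coloneqq se'(s)-e(s),\qquad E\coloneqq\sum_{j=0}^{N-1}\ell_j\,e(S_j)-Le(\bar s).
\]
At each time in $[0,\mathcal T)$, there are points $\theta_j$ between $S_{j-1}$ and $S_j$ such that, with
\[
w_j\coloneqq\frac{e''(\theta_j)}{f''(\theta_j)},\qquad
A\coloneqq h\sum_{j=1}^{N-1}w_j,\qquad
D\coloneqq h\sum_{j=1}^{N-1}w_jp_j^2,
\]
we have
\[
E\geqslant0,\qquad
\dot E+\tfrac12D\leqslant\tfrac12B^2A,\qquad
\max_j|\pi(S_j)-\pi(\bar s)|^2\leqslant AD.
\]
\end{lemma}
\begin{proof}
The mean of the $S_j$ with weights $\ell_j/L$ is $\bar s$, so $E\geqslant0$ by Jensen's inequality.
As $\pi'/g'=e''/f''$, Cauchy's mean value theorem provides $\theta_j$ with $\pi(S_j)-\pi(S_{j-1})=hw_jp_j$.
The derivative of $\ell\mapsto\ell e(h/\ell)$ is $-\pi(h/\ell)$, and $\dot X_0=\dot X_N=0$.
Therefore
\[
\dot E=-\sum_{j=0}^{N-1}\pi(S_j)(\dot X_{j+1}-\dot X_j)
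=-h\sum_{j=1}^{N-1}w_jp_j(p_j+b_j)\leqslant-\tfrac12D+\tfrac12B^2A.
\]
Finally, $\pi$ is increasing and $\min_jS_j\leqslant\bar s\leqslant\max_jS_j$.
Hence $\max_j|\pi(S_j)-\pi(\bar s)|\leqslant h\sum_jw_j|p_j|\leqslant\sqrt{AD}$.
\end{proof}

\begin{proposition}\label{prop:estimates}
The solution of \eqref{eq:scheme} is global, and the quantities
\[
P_h\coloneqq\Big(h\sum_{j=1}^{N-1}p_j^2\Big)^{1/2},\qquad
M_h\coloneqq\max_jS_j,\qquad
\Lambda_h\coloneqq\max_j|\log(S_j/\bar s)|
\]
satisfy
\begin{equation}\label{eq:estimates}
\int_0^T\big(P_h^2+M_h^q+t^2\Lambda_h^2\big)\diff t\leqslant C.
\end{equation}
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:dissipation} three times.

\medskip\noindent
\emph{The maximum.}
Take $e(s)=s\log(s/\bar s)$, so that $\pi(s)=s$ and
\[
0\leqslant E=h\sum_j\log(S_j/\bar s)\leqslant2\log(M_h/\bar s).
\]
By \ref{A1}, $w_j\leqslant\theta_j^{1-\alpha}/c_0$.
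Thus $A\leqslant CM_h^{1-\alpha}$ and $D\geqslant c(M_h-\bar s)^2M_h^{\alpha-1}$.
Since $M_h\geqslant\bar s$ and $\alpha>0$, Young's inequality gives
\begin{equation}\label{eq:entropy}
\dot E+cM_h^{1+\alpha}\leqslant C.
\end{equation}
In particular, $E$ is bounded on bounded time intervals.
Each of its terms is bounded below, because $S_j\geqslant h/L$, so each $S_j$ is bounded above.
Together with Lemma \ref{lem:ratio}, this keeps the solution in a compact subset of the domain of \eqref{eq:scheme} on bounded time intervals.
Hence $\mathcal T=+\infty$.

Now multiply \eqref{eq:entropy} by $\exp(-\alpha E/4)$, which lies between $(\bar s/M_h)^{\alpha/2}$ and $1$.
This gives
\[
cM_h^q\leqslant C+\frac4\alpha\,\frac{\diff}{\diff t}\exp(-\alpha E/4),
\]
and integrating bounds $\int_0^TM_h^q\diff t$, whatever the value of $E(0)$.

\medskip\noindent
\emph{The gradient.}
Take $e=f$.
Then $w_j=1$, so $\dot E+\frac12P_h^2\leqslant B^2$.
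The number $S_j(0)$ is the average of $\sigma_0$ over $[X_j(0),X_{j+1}(0)]$.
By Jensen's inequality, $E(0)\leqslant\int_\Omega f(\sigma_0)\diff x-Lf(\bar s)$.
As $E(T)\geqslant0$, this bounds $\int_0^TP_h^2\diff t$.

\medskip\noindent
\emph{The logarithm.}
Take $e(s)=-\log(s/\bar s)$, so that $\pi(s)=\log(s/\bar s)-1$ and $0\leqslant E\leqslant L\Lambda_h$.
By \ref{A1},
\[
c_0w_j\leqslant\theta_j^{-\alpha}\leqslant1+S_{j-1}^{-1}+S_j^{-1}.
\]
Since $h\sum_jS_j^{-1}=L$, we get $A\leqslant C$, and therefore $\dot E+c\Lambda_h^2\leqslant C$.
It follows that
\[
\frac{\diff}{\diff t}(t^2E)+ct^2\Lambda_h^2\leqslant Ct^2+2Lt\Lambda_h.
\]
Absorb the last term by Young's inequality and integrate over $[0,T]$.
\end{proof}

\section{Convergence to the Limiting System}\label{sec:limit}

Let $X^h(t,\cdot)$ and $U^h(t,\cdot)$ be the piecewise affine functions on $J$ with values $X_j(t)$ and $U_j(t)$ at $y_j$.
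Let $\bar X^h(t,\cdot)$ and $S^h(t,\cdot)$ be the step functions equal to $X_j(t)$ and $S_j(t)$ on $[y_j,y_{j+1})$, the last cell being closed.
Set $a^h\coloneqq S^hW'(\bar X^h)$.
By construction, Lemma \ref{lem:ratio} and \ref{G3},
\begin{equation}\label{eq:basic}
\partial_yX^h=\frac1{S^h},\qquad
0\leqslant\partial_yU^h\leqslant1,\qquad
|\partial_tU^h|\leqslant\|a^h(t)\|_\infty\leqslant2BM_h(t).
\end{equation}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
There are functions $X,U,S$ such that, along a sequence $h\to0$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X^h\to X$ in $C([0,T];L^2(J))$, with $\partial_tX\in L^2(Q)$ and $X(0)=X^\ini$.
\item $U^h\to U$ uniformly on $\overline Q$, with $0\leqslant\partial_yU\leqslant1$ and $U(0)=U^\ini$.
\item For almost every $t$, the function $S(t)$ is continuous and positive on $J$,
\begin{equation}\label{eq:XS}
X(t,y)=\int_0^y\frac{\diff z}{S(t,z)},\qquad X(t,2)=L,
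\end{equation}
and $S^h(t)\to S(t)$ and $\bar X^h(t)\to X(t)$ uniformly on $J$.
\item The function $a\coloneqq SW'(X)$ belongs to $L^q(0,T;C(J))$, and
\[
\int_0^T\big(\|a^h-a\|_\infty+\|g(S^h)-g(S)\|_\infty\big)\diff t\to0.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:scheme} and \eqref{eq:estimates}, $\partial_tX^h$ is bounded in $L^2(Q)$.
By Helly's theorem, the non-decreasing maps $J\to[0,L]$ form a compact subset of $L^2(J)$.
By \eqref{eq:basic} and \eqref{eq:estimates}, the functions $U^h$ are equicontinuous on $\overline Q$, as $q>1$.
The Arzel\`a--Ascoli theorem now gives the convergences in (i) and (ii).
The initial values follow because $U^h(0)\to U^\ini$ everywhere, and $X^h(0)\to X^\ini$ at every interior point of continuity of $X^\ini$.

\medskip

For (iii), set $R_h(t)\coloneqq P_h(t)+t\Lambda_h(t)$, which is bounded in $L^2(0,T)$.
Fix $t>0$, and consider any subsequence along which $R_h(t)$ is bounded.
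Along it, $S^h(t)$ takes values in a fixed compact subset of $(0,+\infty)$, on which $g'$ has a positive minimum.
By the Cauchy--Schwarz inequality,
\[
|g(S^h(t,y))-g(S^h(t,y'))|\leqslant P_h(t)\,(|y-y'|+h)^{1/2}.
\]
So, by the Arzel\`a--Ascoli theorem applied to their piecewise affine interpolants, the step functions $S^h(t)$ are precompact for uniform convergence.
Each limit point $S(t)$ is continuous and positive.
It satisfies \eqref{eq:XS}, by (i) and \eqref{eq:basic}, so it is determined by $X(t)$.
Consequently, $S^h(t)\to S(t)$ and $\bar X^h(t)\to X(t)$ uniformly along \emph{every} subsequence on which $R_h(t)$ is bounded.

By Fatou's lemma, such a subsequence exists for almost every $t$.
This defines the measurable function $S=1/\partial_yX$.
Put $d_h\coloneqq\|S^h-S\|_\infty+\|\bar X^h-X\|_\infty$.
We have shown that, for each $K>0$,
\[
d_h\,\mathbf 1_{\{R_h\leqslant K\}}\to0\quad\text{almost everywhere in }(0,T).
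\]
Since $|\{R_h>K\}|\leqslant C/K^2$, it follows that $d_h\to0$ in measure.
Along a further subsequence, $d_h\to0$ almost everywhere, which is (iii).

\medskip

By (iii), the integrand in (iv) tends to zero almost everywhere.
Furthermore, $\|a^h\|_\infty\leqslant2BM_h$ and $\|g(S^h)-g(\bar s)\|_\infty\leqslant\sqrt2P_h$ are bounded in $L^q(0,T)$.
Fatou's lemma and Vitali's theorem give (iv).
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:X}
We have $\partial_yg(S)\in L^2(Q)$, and \eqref{eq:X} holds almost everywhere in $Q$.
\end{proposition}
\begin{proof}
For $y>h$, the first equation of \eqref{eq:scheme} reads
\[
\partial_t\bar X^h=-\frac{g(S^h(t,y))-g(S^h(t,y-h))}h-V_2'(\bar X^h)-W'(\bar X^h)\,\partial_yU^h.
\]
Here $\bar X^h$, $g(S^h)$ and $V_i'(\bar X^h)$ converge strongly in $L^1(Q)$, while $\partial_yU^h\to\partial_yU$ weakly-$*$ in $L^\infty(Q)$.
So \eqref{eq:X} holds in the sense of distributions.
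All its terms other than $\partial_yg(S)$ belong to $L^2(Q)$, and hence so does this one.
\end{proof}

The next proposition replaces the $BV$ and compensated compactness arguments of the earlier proofs.

\begin{proposition}\label{prop:U}
Equation \eqref{eq:U} holds almost everywhere in $Q$.
\end{proposition}
\begin{proof}
The function $U$ is $1$-Lipschitz in $y$.
By \eqref{eq:basic} and Proposition \ref{prop:compact}(iv), it also satisfies $|U(t_2,y)-U(t_1,y)|\leqslant\int_{t_1}^{t_2}\|a\|_\infty\diff t$ for $t_1<t_2$.
Its pointwise and weak partial derivatives therefore agree almost everywhere.
Moreover, the condition of Rademacher--Stepanov holds at $(t,y)$ whenever $t$ is a Lebesgue point of $a$.
It is thus enough to consider a point $(t_*,y_*)\in Q$ at which $U$ is differentiable, with $t_*$ a Lebesgue point of $a$.

Let $U_*,\tau,k,a_*$ be the values of $U,\partial_tU,\partial_yU,a$ at this point, so that $k\in[0,1]$.
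Let $\omega$ be the modulus of continuity of $a(t_*,\cdot)$.
Fix $\varepsilon>0$ and, for small $\delta>0$, define
\[
I\coloneqq[y_*-\delta,y_*+\delta],\qquad
\chi(y)\coloneqq k(y-y_*)-\frac\varepsilon\delta(y-y_*)^2,\qquad
m_h(t)\coloneqq\min_{y_j\in I}\big(U_j(t)-\chi(y_j)\big).
\]
As $h\to0$, $m_h$ converges uniformly to $m(t)\coloneqq\min_I(U(t,\cdot)-\chi)$.
By differentiability, uniformly on $[t_*,t_*+\delta]\times I$,
\begin{equation}\label{eq:expansion}
U(t,y)-\chi(y)=U_*+\tau(t-t_*)+\frac\varepsilon\delta(y-y_*)^2+o(\delta).
\end{equation}
In particular, $m(t_*+\delta)-m(t_*)=\tau\delta+o(\delta)$.

Take $\delta$ so small that the error in \eqref{eq:expansion} is at most $\varepsilon\delta/16$.
Then $U-\chi\geqslant m+\varepsilon\delta/8$ on the part of this rectangle where $|y-y_*|\geqslant\delta/2$.
So, for small $h$ and all $t\in[t_*,t_*+\delta]$, any node $y_j$ realising $m_h(t)$ lies within $\delta/2$ of $y_*$, and both its neighbours belong to $I$.
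Comparing with these neighbours, and using $|\chi'-k|\leqslant2\varepsilon$ on $I$, we obtain
\[
r_{j-1}\leqslant k+2\varepsilon,\qquad r_j\geqslant k-2\varepsilon.
\]
Properties \ref{G1}--\ref{G3} now give
\begin{align*}
\dot U_j&\geqslant G(a_j;k+2\varepsilon,k-2\varepsilon)\\
&\geqslant a_*k(1-k)-4\varepsilon|a_*|-|a_j-a_*|\\
&\geqslant a_*k(1-k)-4\varepsilon|a_*|-\omega(\delta)-\|a^h(t)-a(t_*)\|_\infty.
\end{align*}
The function $m_h$ is a minimum of finitely many $C^1$ functions.
It is therefore Lipschitz, and for almost every $t$ its derivative equals $\dot U_j$ at a minimising node.
Integrate over $[t_*,t_*+\delta]$ and let $h\to0$, using Proposition \ref{prop:compact}(iv):
\[
\tau\delta+o(\delta)\geqslant\delta\big(a_*k(1-k)-4\varepsilon|a_*|-\omega(\delta)\big)-\int_{t_*}^{t_*+\delta}\|a(t)-a(t_*)\|_\infty\diff t.
\]
Dividing by $\delta$, and letting first $\delta\to0$ and then $\varepsilon\to0$, yields $\tau\geqslant a_*k(1-k)$.

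For the opposite inequality, change the sign of the quadratic term in $\chi$ and replace minima by maxima.
At a maximising node, $r_{j-1}\geqslant k-2\varepsilon$ and $r_j\leqslant k+2\varepsilon$.
Hence $\dot U_j\leqslant a_*k(1-k)+4\varepsilon|a_*|+|a_j-a_*|$, and the same limits give $\tau\leqslant a_*k(1-k)$.
\end{proof}

\section{The Transformation of Variables}\label{sec:return}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_1\coloneqq\partial_yU$ and $u_2\coloneqq1-\partial_yU$.
As $U(t,0)=0$ and $U(t,2)=1$, each $u_i(t)$ is a probability density on $J$.
Define the probability measures
\[
\rho_i(t)\coloneqq X(t)_\#\big(u_i(t)\diff y\big).
\]
By \eqref{eq:initial}, $\rho_i(0)=\rho_{i,0}$.
By \eqref{eq:XS}, for almost every $t$ the map $X(t)$ is a $C^1$ diffeomorphism from $J$ onto $\overline\Omega$.
For such $t$, the measures $\rho_i(t)$ have densities, and
\[
\rho_i(t,X)=u_iS,\qquad\sigma(t,X)=S.
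\]
By Proposition \ref{prop:X}, $g(S(t))\in H^1(0,2)$ for almost every $t$.
Hence $\sigma(t)$ is a strictly positive $H^1$ function and, since $g'(s)=sf''(s)$,
\begin{equation}\label{eq:pressure}
\big(\partial_xf'(\sigma)\big)(t,X)=\partial_yg(S).
\end{equation}
It follows that
\[
\int_\Omega|\partial_xg(\sigma)|\diff x=\int_J|\partial_yg(S)|\diff y,\qquad
\int_\Omega\sigma|\partial_xf'(\sigma)|^2\diff x=\int_J|\partial_yg(S)|^2\diff y.
\]
Both quantities are integrable in time, so only \eqref{eq:weak} remains to be checked.

\medskip

Let $\varphi\in C^1_c([0,T)\times\overline\Omega)$ and $\psi(t,y)\coloneqq\varphi(t,X(t,y))$.
Below, $\varphi$, $V_i$, $W$ and their derivatives are evaluated at $x=X(t,y)$.
We have $\psi\in H^1(0,T;L^2(J))$, $\psi(T)=0$ and
\[
\partial_t\psi=\partial_t\varphi+\partial_x\varphi\,\partial_tX,\qquad
\partial_y\psi=\frac{\partial_x\varphi}S\in L^\infty(0,T;L^1(J)).
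\]
Integrate by parts, first in $t$ and then in $y$.
Since $\partial_tU^h$ vanishes at $y=0$ and $y=2$,
\[
\int_J\partial_yU^h(0)\,\psi(0)\diff y+\iint_Q\partial_yU^h\,\partial_t\psi
=\iint_Q\partial_tU^h\,\partial_y\psi.
\]
The left-hand side passes to the limit by the weak-$*$ convergence of $\partial_yU^h(0)$ and $\partial_yU^h$.
On the right, $\partial_tU^h\to\partial_tU$ in the sense of distributions.
By \eqref{eq:basic} and \eqref{eq:estimates}, these functions are uniformly bounded as functionals on $L^{q/(q-1)}(0,T;L^1(J))$.
That space contains $\partial_y\psi$ and has $C_c^\infty(Q)$ as a dense subspace, so the right-hand side also passes to the limit.
By Proposition \ref{prop:U}, $\partial_tU\,\partial_y\psi=u_1u_2W'\,\partial_x\varphi$.
This proves the case $i=1$ of
\begin{equation}\label{eq:exchange}
\int_Ju_i(0)\,\psi(0)\diff y+\iint_Qu_i\,\partial_t\psi=(-1)^{i+1}\iint_Qu_1u_2W'\,\partial_x\varphi.
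\end{equation}
The case $i=2$ follows by subtracting it from the identity $\int_J\psi(0)\diff y+\iint_Q\partial_t\psi=0$.

Finally, set $v_i\coloneqq-\partial_yg(S)-V_i'$.
Equation \eqref{eq:X} says that $\partial_tX=v_1+u_2W'=v_2-u_1W'$, so
\[
u_i\,\partial_t\psi=u_i(\partial_t\varphi+v_i\,\partial_x\varphi)+(-1)^{i+1}u_1u_2W'\,\partial_x\varphi.
\]
The last term cancels the right-hand side of \eqref{eq:exchange}, which leaves
\[
\int_Ju_i(0)\,\varphi(0,X^\ini)\diff y+\iint_Qu_i\,(\partial_t\varphi+v_i\,\partial_x\varphi)=0.
\]
By \eqref{eq:initial}, \eqref{eq:pressure} and the definition of $\rho_i$, this is \eqref{eq:weak}.
\end{proof}

\end{document}
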